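\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\complex}{\mathbf C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\Sch}{\mathbb S}
\newcommand{\Ex}{\mathbf E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wP}{\widetilde P}
\newcommand{\wJ}{\widetilde J}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
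\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title[The incomplete Pl\"ucker imbedding]
{On the normality and the equations of the incomplete
Pl\"ucker imbedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract.}
Abdesselam and Chipalkatti showed that the Wronskian combinants of $r$
binary $d$-ics imbed the Grassmannian $G(r,S_d)$, so that any combinant
becomes a transvectant expression in them after multiplication by an
unspecified power of the Wronskian. For $2\le r<d$ we prove that no
multiplier is needed in degrees $\ge r(d-r)$, and that this threshold
cannot be lowered by more than an absolute constant times $r$. This
gives the regularity of the image to the same accuracy. We also prove
that the determinantal ideal which was known to define the image as a
set agrees with its prime ideal in all degrees $\ge r(d-r+1)-1$. The
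latter bound is exact for every $r$ and $d$. We compute the regularity
and the whole Hilbert function of the determinantal ideal.}

\bigskip

\parbox{12cm}{\small
Mathematics Subject Classification (2020): 13A50, 13D02, 14M15. \\
Keywords: combinant, transvectant, Wronskian, Grassmannian,
determinantal ideal, Castelnuovo--Mumford regularity.}

\bigskip

\section{Introduction}
The aim of this paper is to give effective versions of the two main
theorems of Abdesselam and Chipalkatti \cite{AC1} on Wronskian
combinants. We first review their construction and their results. Our
own are listed in \S\ref{results}.

\subsection{}
Let $S_d$ be the space of binary forms of order $d$ over $\complex$.
A {\sl combinant} of $A_1,\dots,A_r\in S_d$ is a joint covariant which
is unchanged by unimodular linear substitutions among the $A_i$. Its
degree is its degree in the coefficients of any one $A_i$. Let
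$G=G(r,S_d)$ be the Grassmannian of $r$-dimensional subspaces of $S_d$,
and put $R_m=H^0(G,\O_G(m))$. Combinants of degree $m$ and order $k$
correspond to $SL_2$-equivariant maps $S_k\to R_m$.

We assume throughout that $2\le r<d$. (For $r=1$ or $r=d$ the
Grassmannian is a projective space.) Write
\[
\begin{aligned}
s&=d-r+1, & \qquad n&=rs=\dim G,\\
\nu&=r(d-r)=n-r, & t&=(r+1)(d-r)=\nu+s-1,
\end{aligned}
\]
and let
\[ U=S_n\oplus S_{n-4}\oplus S_{n-6}\oplus\dots\oplus S_{n-2r}. \]
An element $E=(E_0,E_2,\dots,E_r)$ of $U$ defines a differential
operator
\[ \psi_E:S_d\lra S_t,\qquad \psi_E(F)=\sum_q\,(E_q,F)_{r-q}, \]
where $(\ ,\ )_k$ is the $k$-th transvectant. The {\sl Wronskian
combinants} $C=(C_0,C_2,\dots,C_r)\in U$ of \cite[\S2]{AC1} have degree
one, and $\psi_C(F)$ is the Wronskian of $A_1,\dots,A_r,F$. The first
of them, $C_0$, is the Wronskian of $A_1,\dots,A_r$.

\subsection{} \label{known}
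Let $\T$ be the smallest algebra of combinants which contains the $C_q$
and is closed under transvection. The following are Theorems 3.1, 3.2
and 4.1 of \cite{AC1}.
\begin{itemize}
\item[(A)] The map $\pi:G\to\P U$ defined by $C$ is an imbedding.
\item[(B)] For each combinant $Q$ there is an $N\ge0$ with
$C_0^N\,Q\in\T$.
\item[(C)] Let $A_1,\dots,A_r$ be linearly independent and $E\in U$.
Then $\psi_E$ annihilates all the $A_i$ if and only if $E$ is a scalar
multiple of $C(A_1,\dots,A_r)$.
\end{itemize}
(The nonvanishing hypothesis on $E$ which accompanies (C) in \cite{AC1}
is removed by adding a multiple of $C$ to $E$.)

Let $P=\Sym U^*$ be the coordinate ring of $\P U$, with irrelevant
ideal $\fm$, and let
\[ f_m:P_m\lra R_m \]
be the restriction map. A combinant of degree $m$ lies in $\T$ exactly
when its coefficients lie in the image of $f_m$ (see \cite[\S3]{AC1}).
Thus $f_m$ is surjective if and only if $\T$ contains all combinants of
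degree $m$.

Let $I=\bigoplus_m\ker f_m$ be the ideal of $\pi(G)$, and let
$J\subseteq I$ be generated by the minors of size $s+1$ of $\psi_E$. By
(C), the ideal $J$ defines $\pi(G)$ as a set. The regularity of a
homogeneous ideal $\mathfrak a$ is
\[ \reg\mathfrak a=
1+\max\,\{i+m: H^i_\fm(P/\mathfrak a)_m\ne0\}. \]

\subsection{A summary of results} \label{results}
\begin{itemize}
\item
Every combinant of degree $\ge r(d-r)$ lies in $\T$. Hence (B) holds
with $N=\max\{0,\,r(d-r)-\deg Q\}$ (Theorem~\ref{main1}).
\item
We have $J_m=I_m$ for all $m\ge n-1$, whereas $J_{n-2}\ne I_{n-2}$.
So the minors always define $\pi(G)$ as a scheme, and never generate
its ideal. Moreover $\reg J=n-1$, and there is a closed formula for the
Hilbert function of $J$ (Theorem~\ref{main2}).
\item
There is an absolute constant $\kappa$ such that each degree $m$ with
$1\le m\le r(d-r-\kappa)$ contains a combinant outside $\T$
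(Theorem~\ref{main3}). Consequently
\[ r(d-r-\kappa)<\reg I\le r(d-r)+1. \]
\end{itemize}
The least positive degree in which $\T$ contains all combinants is
therefore $r(d-r)-O(r)$, uniformly in $r$ and $d$. We do not determine
its exact value, and the bound $r(d-r)$ is not always attained (see
Example~\ref{quartics}).

\subsection{Earlier work}
The case $r=2$ of (A) and (C) is due to Chipalkatti \cite[\S3]{Ch}, who
also asks how the equations he derives from the minors are related to
$I$. Recursive formulae, with denominators, for the degree one
combinants of a pencil are obtained in \cite{AC2}. In
\cite[Remark 3.3]{AC1} it is observed that a bound on $\reg I$ would
make (B) effective, but none is computed. Once $J$ is known to define
$\pi(G)$ as a scheme, the general theorem of Bertram, Ein and
Lazarsfeld \cite{BEL} gives a bound of order $r^2(d-r)^2$.

The work closest to ours in method is that of Raicu, Sam, Weyman and
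Yang \cite{RSWY} on powers of binary forms. They treat a projected
Veronese variety by comparing the symmetric powers of a map of vector
bundles with the exterior powers of its transpose. (For normality
bounds on more general projections of Veronese varieties, see Yang
\cite{Ya}.) Our Proposition~\ref{keyprop} is a repackaging of the
duality and the comparison maps of \cite[\S3]{RSWY}, and the deduction
of Theorem~\ref{main1} parallels their argument. We include a direct
proof of the proposition by Taylor expansion. The outcome differs from
that of \cite{RSWY}, where the ideal is generated by maximal minors and
has a linear resolution. Here the minors are not maximal and $J$ is not
saturated. It is the Hilbert function of $J$, together with a character
estimate, which shows that Theorem~\ref{main1} is nearly optimal.

\section{The Koszul complexes} \label{complexes}
\subsection{}
Let $\A\subseteq S_d\otimes\O_G$ be the tautological subbundle, and put
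$\F=\A^*\otimes S_t$. Restricting $\psi_E$ to a subspace defines a map
$\Phi:U\otimes\O_G\to\F$. By (C) its kernel on each fibre is the line
spanned by $C$. Since $C$ is multilinear and alternating in the $A_i$,
we obtain an exact sequence of vector bundles
\begin{equation}\label{fourterm}
0\lra\O_G(-1)\stackrel{C}{\lra}U\otimes\O_G\stackrel{\Phi}{\lra}
\F\lra\E\lra0.
\end{equation}
The bundle $\F$ has rank $r(t+1)=r\nu+n$ and determinant $\O_G(t+1)$.
Adding up the dimensions of the summands of $U$, we find
\[ u:=\dim U=r\nu+2,\qquad e:=\operatorname{rank}\E=n-1. \]

\subsection{}
Our complexes are indexed homologically, so a term of index $a$ sits in
cohomological degree $-a$. We write $\cH_q$ for homology sheaves,
$\HH^i$ for hypercohomology on $G$, and
$\chi=\sum(-1)^i\dim\HH^i$.

For $j\ge0$, let $K^j$ be the degree $j$ strand of the Koszul complex
of $\Phi^*:\F^*\to P_1\otimes\O_G$. Its terms are
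\[ K^j_a=\wedge^a\F^*\otimes P_{j-a}\qquad(0\le a\le j), \]
and $\cH_0(K^j)=\O_G(j)$ by \eqref{fourterm}. For $k\ge0$, let $L^k$
be the complex with terms
\[ L^k_a=\Sym^{a-k}U\otimes(\wedge^{e-a}\F)(-t-k)
\qquad(k\le a\le e) \]
and differential
\[ v_1\cdots v_i\otimes w\longmapsto
\sum_l v_1\cdots\widehat{v_l}\cdots v_i\otimes\Phi(v_l)\wedge w. \]
In particular $L^k=0$ for $k>e$.

\begin{Proposition}[cf.~{\cite[\S3]{RSWY}}] \label{keyprop} \sl
For each $j\ge0$ there is an exact triangle
\[ L^{j+1}\lra L^0\stackrel{\tau_j}{\lra}K^j(-j)\lra L^{j+1}[1] \]
in the derived category of $\O_G$-modules, such that $\tau_j$ is an
isomorphism on $\cH_q$ for $q\le j$.
\end{Proposition}

We postpone the proof to \S\ref{proof.keyprop}, and turn to the
cohomology of the two families of complexes.

\subsection{}
The complexes $L^k$ have two complementary vanishing ranges.

\begin{Lemma} \label{vanishing} \sl
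Let $k\ge0$ and $m$ be integers.
\begin{itemize}
\item[(i)] If $m\ge\nu+k-1$, then $\HH^i(L^k(m))=0$ for $i>-k$.
\item[(ii)] If $m\le\nu+k-1$, then $\HH^i(L^k(m))=0$ for $i\le0$.
\end{itemize}
\end{Lemma}
\demo
Put $c=t+k-m$. Then $c\le s$ in case (i), and $c\ge s$ in case (ii).
By the Cauchy formula, $L^k_a(m)$ is a sum of bundles
$(\Sch_\lambda\A^*)(-c)$, where $\Sch_\lambda$ is the Schur functor of
a partition $\lambda=(\lambda_1,\dots,\lambda_r)$ of $e-a$. The group
$H^p$ of such a summand contributes to $\HH^{p-a}$.

Suppose that this group is nonzero, and set
$\beta_i=\lambda_i-c+r-i$. By Bott's theorem
(see \cite[\S4.1]{We}), no $\beta_i$ lies in $[-s,-1]$, and $p=ls$,
where $l$ is the number of $\beta_i$ smaller than $-s$. If $l\ge1$,
then
\[ -c+l-1\le\beta_{r-l+1}\le-s-1, \]
so that $c\ge s+l$. In case (i) this forces $l=0$, whence
$p-a=-a\le-k$.

In case (ii) the inequality $c\ge s+l$ holds for $l=0$ as well. If
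$l<r$, then $\beta_{r-l}\ge0$ gives $\lambda_{r-l}\ge c-l\ge s$.
Therefore
\[ e-a=|\lambda|\ge(r-l)s=n-p, \]
and this is trivially true for $l=r$. Since $e=n-1$, we get
$p-a\ge1$. \qed

\subsection{}
For $0\le j\le n$ define
\begin{equation}\label{hj}
h_j=\sum_\lambda\,\dim\Sch_\lambda(\complex^r)\cdot
\dim\Sch_\lambda(\complex^\nu),
\end{equation}
where $\lambda$ runs over the partitions of $j$ contained in the
rectangle $(s^r)$. These integers are positive, because $\nu\ge r$.
Put $h_j=0$ for other $j$.

\begin{Lemma} \label{tor} \sl
Let $m\ge0$. Then $\HH^i(K^m)=0$ for $i>0$, and $\HH^0(K^m)=(P/J)_m$.
The map $\HH^0(K^m)\to R_m$ induced by $K^m\to\O_G(m)$ is the one
induced by $f_m$. Moreover,
\begin{equation}\label{chiK}
\chi(K^m)=\sum_{j\le m}(m-j+1)\,h_j.
\end{equation}
\end{Lemma}
\demo
Let $\wP=\Sym(S_d\otimes S_t^*)$ be the coordinate ring of
$\Hom(S_d,S_t)$, and let $\wJ$ be the ideal of minors of size $s+1$ of
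the generic matrix. The map $E\mapsto\psi_E$ makes $P$ a graded
$\wP$-algebra, with $J=\wJ P$.

The Koszul complex $\wedge^\bullet\F^*\otimes\wP$ resolves the sheaf
$\Sym((S_d/\A)\otimes S_t^*)$. This sheaf has no higher cohomology, and
its ring of sections is $\wP/\wJ$; this is the standard
desingularization of a generic determinantal variety
(see \cite[\S6.1]{We}). Take the total \v Cech complex of
$\wedge^\bullet\F^*\otimes\wP$ for a finite affine cover of $G$. It is
a bounded complex of free $\wP$-modules, whose only cohomology is
$\wP/\wJ$ in degree zero. On tensoring it with $P$ we get the total
\v Cech complex of $\bigoplus_mK^m$. Hence
\[ \HH^{-i}(K^m)=\Tor_i^{\wP}(\wP/\wJ,P)_m \]
for all $i$, compatibly with the maps from $P_m$ when $i=0$. This
proves everything except \eqref{chiK}.

The ideal $\wJ$ has codimension $(d+1-s)(t+1-s)=r\nu$. By \cite{CH},
the Hilbert series of $\wP/\wJ$ is $h(z)/(1-z)^{\dim\wP/\wJ}$, where
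\[ h(z)=z^{-\binom s2}\det\Big(\sum_k\binom{d+1-a}{k}
\binom{t+1-b}{k}z^k\Big)_{1\le a,b\le s}. \]
Expand the determinant by the Cauchy--Binet formula, writing the chosen
values of $k$ as $\lambda'_l+s-l$ for a partition $\lambda$ with
$\lambda_1\le s$ and conjugate $\lambda'$. Unitriangular row operations
turn the two minors into $\det\binom{r}{\lambda'_l-l+a}$ and
$\det\binom{\nu}{\lambda'_l-l+b}$. By the dual Jacobi--Trudi formula
these are the two dimensions in \eqref{hj}. So $h(z)=\sum h_jz^j$, a
known form of the numerator (cf.~\cite{EH}). Using a graded free
resolution of $\wP/\wJ$ to compute $\Tor$, we conclude that
\[ \sum_m\chi(K^m)\,z^m=\frac{h(z)(1-z)^{r\nu}}{(1-z)^u}
=\frac{h(z)}{(1-z)^2}. \]
This is \eqref{chiK}. \qed

\section{Formulae without denominators}
\begin{Theorem} \label{main1} \sl
The map $f_m$ is surjective for all $m\ge r(d-r)$. Thus every combinant
of degree at least $r(d-r)$ lies in $\T$, and for an arbitrary
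combinant $Q$,
\[ C_0^N\,Q\in\T\qquad\text{with}\quad N=\max\{0,\,r(d-r)-\deg Q\}. \]
\end{Theorem}
\demo
Since $K^0=\O_G$, Proposition~\ref{keyprop} with $j=0$ and $j=m$ gives,
for each $m\ge0$, exact triangles
\begin{gather}
L^1(m)\lra L^0(m)\stackrel{\tau_0}{\lra}\O_G(m),\label{tri0}\\
L^{m+1}(m)\lra L^0(m)\stackrel{\tau_m}{\lra}K^m.\label{trim}
\end{gather}
Assume $m\ge\nu$. By Lemma~\ref{vanishing}(i), both $\HH^0$ and $\HH^1$
of $L^1(m)$ vanish. Hence $\tau_0$ induces an isomorphism
\begin{equation}\label{iso}
\HH^0(L^0(m))\stackrel{\sim}{\lra}R_m.
\end{equation}
The complex $L^0(m)$ has no terms of negative index, so a morphism from
it to a sheaf is determined by its effect on $\cH_0$. Both $\tau_0$ and
the composite $L^0(m)\to K^m\to\O_G(m)$ are isomorphisms on $\cH_0$, so
they differ by a nonzero scalar. Up to this scalar, Lemma~\ref{tor}
shows that \eqref{iso} factors as
\[ \HH^0(L^0(m))\lra(P/J)_m\stackrel{f_m}{\lra}R_m. \]
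Therefore $f_m$ is surjective. The remaining assertions follow from
\S\ref{known}, since $C_0$ has degree one. \qed

\subsection{} \label{mu}
If $f_m$ is surjective for some $m\ge1$, then so is $f_{m+1}$. Indeed,
$\bigoplus R_m$ is generated by $R_1$, so
\[ R_{m+1}=R_1\cdot f_1(P_1)^m\subseteq f_1(P_1)\cdot R_m
=f_{m+1}(P_{m+1}). \]
Hence there is an integer $\mu=\mu(r,d)\ge1$ such that, for $m\ge1$,
the map $f_m$ is surjective if and only if $m\ge\mu$. The theorem says
that $\mu\le\nu$.

Line bundles on $G$ have no intermediate cohomology, and
$\omega_G=\O_G(-d-1)$. So $H^i_\fm(P/I)$ vanishes unless $i=1$ or
$i=n+1$. For $i=1$ it is $\bigoplus\operatorname{coker}f_m$, and for
$i=n+1$ its top degree is $-d-1$. Since $n-d=(r-1)(d-r)\ge1$, we get
\begin{equation}\label{regI}
\reg I=1+\max\{\mu,\,(r-1)(d-r)\}\le r(d-r)+1.
\end{equation}

\section{The determinantal ideal}
Next we compare $J$ with $I$. Recall that $n=r(d-r+1)$ and $\nu=n-r$.

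\begin{Theorem} \label{main2} \sl
With $h_j$ as in \eqref{hj},
\begin{align}
\dim\,(P/J)_m&=\sum_{j=0}^m\,(m-j+1)\,h_j
&&\text{for $0\le m\le\nu$,}\label{low}\\
\dim\,(I/J)_m&=\sum_{j=m+2}^n(j-m-1)\,h_j
&&\text{for $m\ge\nu$.}\label{high}
\end{align}
In particular $J_m=I_m$ for all $m\ge n-1$, and $J_{n-2}\ne I_{n-2}$.
The saturation of $J$ is $I$, and $\reg J=n-1$.
\end{Theorem}
Since $(P/I)_m=R_m$ for $m\ge\nu$, the two formulae give the Hilbert
function of $J$ in every degree.

\smallskip

\demo
Lemma~\ref{vanishing}(ii) with $k=m+1$ shows that, for every $m\ge0$,
\begin{equation}\label{always}
\HH^i(L^{m+1}(m))=0\qquad(i\le0).
\end{equation}

First let $0\le m\le\nu$. By \eqref{tri0} and Lemma~\ref{vanishing}(ii)
with $k=1$, we have $\HH^i(L^0(m))=0$ for $i<0$. Then \eqref{trim} and
\eqref{always} give $\HH^i(K^m)=0$ for $i<0$. By Lemma~\ref{tor},
$\dim(P/J)_m=\chi(K^m)$, which is \eqref{low}.

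Now let $m\ge\nu$. The groups $\HH^i(L^0(m))$ and $\HH^i(K^m)$ vanish
for $i>0$, by Lemmas \ref{vanishing}(i) and \ref{tor}. Together with
\eqref{trim} and \eqref{always}, this shows that $L^{m+1}(m)$ has
hypercohomology only in degree one. Using \eqref{iso}, we also get an
exact sequence
\[ 0\lra R_m\lra(P/J)_m\lra\HH^1(L^{m+1}(m))\lra0. \]
As $(P/I)_m=R_m$, it follows that
\[ \dim\,(I/J)_m=-\chi(L^{m+1}(m))=\chi(K^m)-\chi(L^0(m)). \]
The function $m\mapsto\chi(L^0(m))$ is a polynomial. For $m\ge e$ it
equals $\chi(K^m)$, because then $L^{m+1}=0$. By \eqref{chiK} it is
therefore $\sum_{j=0}^n(m-j+1)h_j$ for all $m$. Subtracting this from
\eqref{chiK} gives \eqref{high}.

Since $r\ge2$, we have $n-2\ge\nu$. So \eqref{high} shows that $I/J$
vanishes in degrees $\ge n-1$ and has dimension $h_n>0$ in degree
$n-2$. Thus $H^0_\fm(P/J)=I/J$, and the higher local cohomology modules
of $P/J$ are those of $P/I$. Hence $\reg J=\max\{n-1,\reg I\}$, which
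is $n-1$ by \eqref{regI}. \qed

\begin{Example} \label{quartics} \rm
Let $(r,d)=(2,4)$, so that $n=6$, $\nu=4$ and
\[ (h_0,\dots,h_6)=(1,8,36,120,155,120,50). \]
Here $U=S_6\oplus S_2\simeq\wedge^2S_4$, and $\pi$ is the usual
Pl\"ucker imbedding. So $\mu=1$ and $I$ is generated by five quadrics,
while $J$ is generated by the $175$ quartic minors of a $7\times5$
matrix. Formula \eqref{low} gives $\dim(P/J)_4=540=715-175$, so these
minors are linearly independent. Formula \eqref{high} gives
$\dim(I/J)_4=50$, in agreement with $\dim R_4=490$. The two ideals
coincide from degree $5$ onwards.
\end{Example}

\section{A lower bound}
\begin{Theorem} \label{main3} \sl
If $d-r\ge329$, then $\mu>r(d-r-29)$. Consequently there is an absolute
constant $\kappa$ such that
\[ r(d-r-\kappa)<\mu(r,d)\le r(d-r)\qquad\text{for all $2\le r<d$.} \]
\end{Theorem}
The second assertion follows from the first with $\kappa=328$. We have
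not tried to optimize these constants. Since $f_m$ factors through
$(P/J)_m$, it is enough to show that this space is smaller than $R_m$
for a suitable $m$.

\subsection{}
By the Weyl dimension formula,
\[ \dim R_m=\dim\Sch_{(m^r)}(\complex^{r+s})
=\prod_{a=1}^r\prod_{b=1}^s\frac{m+a+b-1}{a+b-1}. \]
This is the number of plane partitions in an $r\times s\times m$ box
(see \cite[\S I.5]{Mac}), so it is symmetric in $r,s,m$. It also gives
\begin{equation}\label{ratio}
\frac{\dim R_i}{\dim R_{i-1}}=
\prod_{a=0}^{r-1}\Big(1+\frac{s}{i+a}\Big)\qquad(i\ge1).
\end{equation}

\begin{Lemma} \label{estimate} \sl
For real $x$ with $0\le x<r$,
\[ \sum_{j=0}^nh_j\,(1+x)^{n-j}\le
\Big(1-\frac xr\Big)^{-r^2}\dim R_\nu. \]
\end{Lemma}
\demo
Let $V=\Sch_{(s^r)}(\complex^n)$. By the symmetry just mentioned,
$\dim V=\dim R_\nu$. Write $\complex^n=\complex^r\oplus\complex^\nu$,
and let $\Pi$ be the orthogonal projection onto the first summand. The
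branching rule for a rectangle reads
\[ V=\bigoplus_{\lambda\subseteq(s^r)}
\Sch_{(s-\lambda_r,\dots,s-\lambda_1)}(\complex^r)\otimes
\Sch_\lambda(\complex^\nu). \]
The first factor has the same dimension as $\Sch_\lambda(\complex^r)$.
So the sum in the lemma is the trace of $g=1+x\Pi$ on $V$.

By Schur's lemma, $\tr_V(g)/\dim V$ is the average of
$\langle gv,v\rangle$ as $v$ runs over the orbit of a unit highest
weight vector under the unitary group. These vectors are the $s$-th
powers of unit decomposable vectors in $\wedge^r\complex^n$. Let $Y$ be
a uniformly distributed $n\times r$ matrix with orthonormal columns,
and write $\Ex$ for expectation. Then
\begin{equation}\label{average}
\frac{\tr_V(g)}{\dim V}=\Ex\,\det(1+x\,Y^*\Pi Y)^s
\le\Ex\,\exp\big(sx\tr(Y^*\Pi Y)\big),
\end{equation}
since $Y^*\Pi Y$ is positive semidefinite.

We may obtain $Y$ from the polar decomposition $Z=Y(Z^*Z)^{1/2}$ of an
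$n\times r$ matrix $Z$ of independent complex Gaussians with mean zero
and $\Ex|Z_{ab}|^2=1$. By unitary invariance, $Y$ is independent of
$Z^*Z$, and $\Ex(Z^*Z)$ is $n$ times the identity. Hence the
conditional expectation of
\[ \tr(Z^*\Pi Z)=\tr(Y^*\Pi Y\cdot Z^*Z) \]
given $Y$ is $n\tr(Y^*\Pi Y)$. As $s/n=1/r$, Jensen's inequality bounds
the right side of \eqref{average} by
\[ \Ex\,\exp\Big(\frac xr\sum_{a,b=1}^r|Z_{ab}|^2\Big)
=\Big(1-\frac xr\Big)^{-r^2}. \]
This proves the lemma. \qed

\medskip

\noindent{\sc Proof of Theorem~\ref{main3}.}
We have $s\ge330$. Put $m=r(s-30)=r(d-r-29)$, so that $n-m=30r$ and
$\nu-m=29r$. Let $1\le x<r$. Since $m-j+1\le(1+x)^{m-j}$ for $j\le m$,
formula \eqref{low} and Lemma~\ref{estimate} give
\[ \dim\,(P/J)_m\le(1+x)^{-30r}\,(1-x/r)^{-r^2}\dim R_\nu. \]
For $i>m$ we have $s/i\le1.1/r$. Hence \eqref{ratio} gives
\[ \dim R_\nu\le(1+1.1/r)^{29r^2}\dim R_m. \]
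Combining the two inequalities,
\[ \Big(\frac{\dim\,(P/J)_m}{\dim R_m}\Big)^{1/r}\le
\frac{(1-x/r)^{-r}}{1+x}\cdot
\Big(\frac{(1+1.1/r)^r}{1+x}\Big)^{29}. \]
If $r=2$, take $x=1.8$; the two fractions on the right are $100/2.8$
and $2.4025/2.8$. If $r\ge3$, take $x=2.5$. As $(1-x/r)^{-r}$ decreases
with $r$, the fractions are at most $216/3.5$ and $\exp(1.1)/3.5$. In
either case the first is less than $62$ and the second less than
$0.86$. Since $62\cdot0.86^{29}<0.8$, the map $f_m$ is not surjective.
By \S\ref{mu}, $\mu>m$. \qed

\begin{Example} \rm
For pencils, a direct use of \eqref{low} gives the sharper estimate
\[ 2d-18\le\mu(2,d)\le2d-4\qquad\text{for all large $d$.} \]
Indeed, $h_n=\dim R_{n-4}$ by the symmetry of the box. The hook content
formula gives
\[ \frac{h_{n-k}}{h_n}=\sum_{|\lambda|=n-k}
\big(\dim\Sch_\lambda(\complex^2)\big)^2\prod\frac{2+c}{\nu+c}, \]
where $\lambda\subseteq(s,s)$, and $c$ runs over the contents of the
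$k$ boxes of $(s,s)$ outside $\lambda$. The sum of the squared
dimensions is at most $\binom{k+3}3$, with equality for $k\le s$. Each
factor in the product is at most $1/2$ for $s\ge5$, and tends to $1/3$
when $k$ is fixed and $s\to\infty$. The ratio \eqref{ratio} tends to
$9/4$ when $n-i$ is fixed. By dominated convergence,
\[ \lim_{d\to\infty}\frac{\dim\,(P/J)_{n-17}}{\dim R_{n-17}}
=\Big(\frac94\Big)^{13}\sum_{i\ge0}\frac{i+1}{3^{17+i}}\binom{20+i}3
=\frac{3^{11}\cdot2691}{2^{29}}<1. \]
Since $n-17=2d-19$, the claim follows.
\end{Example}

\section{Proof of Proposition~\ref{keyprop}} \label{proof.keyprop}
\subsection{} \label{frames}
We start by computing the homology sheaves in local frames. Over a
small open subset of $G$, choose a generator $\gamma$ of
$\O_G(-1)\subseteq U\otimes\O_G$, and use it to trivialize all twists.
Extend it to a frame $\gamma,v_1,\dots,v_{u-1}$ of $U\otimes\O_G$, with
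dual frame $y_0,y_1,\dots,y_{u-1}$. By \eqref{fourterm} we can choose a
frame
\[ \Phi(v_1),\dots,\Phi(v_{u-1}),\ w_1,\dots,w_e \]
of $\F$. Let $\eta_1,\dots,\eta_{u-1},\theta_1,\dots,\theta_e$ be the
dual frame. For $\alpha\subseteq\{1,\dots,e\}$, write $w_\alpha$ and
$\theta_\alpha$ for the corresponding exterior products.

The Koszul differential sends $\eta_i$ to $y_i$ and $\theta_l$ to zero.
As $y_1,\dots,y_{u-1}$ is a regular sequence, $\cH_q(K^j)$ is zero for
$q>j$, and for $q\le j$ it is free with basis
\[ y_0^{\,j-q}\,\theta_\alpha\qquad(|\alpha|=q). \]
The differential of $L^k$ is the de Rham differential in the variables
$v_i$, with $dv_i=\Phi(v_i)$, and with $\gamma$ and the $w_l$ treated
as constants. By the polynomial Poincar\'e lemma, $\cH_q(L^k)$ is zero
for $q<k$, and for $q\ge k$ it is free with basis
\[ \gamma^{\,q-k}\,w_\alpha\qquad(|\alpha|=e-q). \]

Multiplication by the $k$-th power of the section $C$ of
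$U\otimes\O_G(1)$ defines a map $L^k\to L^0$. It is a map of complexes
because $\Phi(C)=0$. The bases above show that it is an isomorphism on
$\cH_q$ for $q\ge k$.

It now suffices to construct a morphism $\tau_j:L^0\to K^j(-j)$ which
is an isomorphism on $\cH_q$ for $q\le j$. Indeed, $L^{j+1}$ lies in
indices $>j$ and $K^j$ in indices $\le j$, so the composite
$L^{j+1}\to K^j(-j)$ is then zero. Hence $\tau_j$ factors through the
cone of $L^{j+1}\to L^0$, and the resulting map from the cone is an
isomorphism on all homology sheaves.

\subsection{}
Let $\pr:G\times\P U\to G$ be the projection, and
$\iota:G\to G\times\P U$ the graph of $\pi$. The map $\Phi$ gives a
section of $\F\boxtimes\O(1)$. Consider its Koszul complex $\K$,
twisted so that
\[ \K_a=(\wedge^a\F^*)(1)\boxtimes\O(-1-a). \]
In our frames the section has components
$y_1,\dots,y_{u-1},0,\dots,0$. The nonzero ones form a regular sequence
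defining the graph. So $\cH_q(\K)$ is a vector bundle on the graph,
with local basis
\[ y_0^{\,-1-q}\,\theta_\alpha\qquad(|\alpha|=q). \]

All the twists on $\P U$ are negative, so $R^i\pr_*\K_a=0$ for
$i\ne u-1$. Recall that $\F$ has rank $u-1+e$ and determinant
$\O_G(t+1)$. By Serre duality on $\P U$,
\[ R^{u-1}\pr_*\K_{a+u-1}\simeq
\Sym^aU\otimes(\wedge^{a+u-1}\F^*)(1)\simeq L^0_a, \]
and this is zero unless $0\le a\le e$. Under these identifications
linear forms act on $\Sym U$ as derivations, and contraction on
$\wedge\F^*$ becomes exterior multiplication on $\wedge\F$. So the
induced differential is that of $L^0$, up to sign, and
\[ R\pr_*\K\simeq L^0. \]

\subsection{}
We define $\tau_j$ by expanding around the graph. At a point of the
graph, a germ of $\O_G\boxtimes\O(-1-a)$ is a function $g(\Lambda,E)$
on $G\times U$ which is regular near $E=\gamma(\Lambda)$ and
homogeneous of degree $-1-a$ in $E$. Write its Taylor series as
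\[ g(\Lambda,\gamma+E)=\sum_{i\ge0}g_i(\Lambda,E), \]
where $g_i$ is a homogeneous polynomial of degree $i$ in $E$. Put
$g_i=0$ for $i<0$. If $\gamma$ is multiplied by a unit $\phi$, then
$g_i$ is multiplied by $\phi^{-1-a-i}$. Hence
$g_{j-a}\otimes\gamma^{\,j+1}$ is a section of
$P_{j-a}\otimes\O_G(-j-1)$ which does not depend on $\gamma$. Tensoring
with $(\wedge^a\F^*)(1)$, we obtain globally defined maps
\[ \K_a\lra\iota_*K^j_a(-j), \]
which are linear over $\pr^{-1}\O_G$.

The entries of the Koszul differential are linear forms $\ell$ in $E$
with $\ell(\gamma)=0$. For such a form, $(\ell g)_{i+1}=\ell\,g_i$ for
all integers $i$. So we have a map of complexes
$\K\to\iota_*K^j(-j)$. Since $y_0(\gamma+E)=1+y_0(E)$, its effect on
homology in index $q\le j$ is
\[ y_0^{\,-1-q}\,\theta_\alpha\longmapsto
\binom{-1-q}{j-q}\,y_0^{\,j-q}\,\theta_\alpha
=(-1)^{j-q}\binom jq\,y_0^{\,j-q}\,\theta_\alpha. \]
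This is an isomorphism.

Finally, apply $R\pr_*$ to this map of complexes of
$\pr^{-1}\O_G$-modules. The result is a morphism
$\tau_j:L^0\to K^j(-j)$. The homology sheaves of both complexes are
supported on the graph, which $\pr$ maps isomorphically onto $G$, so
$R\pr_*$ commutes with taking their homology. Thus $\tau_j$ is an
isomorphism on $\cH_q$ for $q\le j$. By \S\ref{frames} the proposition
follows. \qed

\medskip

It remains open to find $\mu(r,d)$ exactly, even for $r=2$. In view of
\eqref{low}, it would be enough to compute the Hilbert function of
$I/J$ in the last $\kappa r$ degrees below $r(d-r)$.

\end{document}
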